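\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cU{{\mathcal U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\cref[1]{Corollary~\ref{cor:#1}}

\title{A short proof of Patk\'os's theorem on $(n-1)$-trace $k$-Sperner families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family $\cF\subseteq 2^{[n]}$ is $(n-1)$-trace $k$-Sperner if deleting one element of the ground set from all its members never produces a chain of $k+1$ distinct sets. Patk\'os proved that for $k\ge 2$ and sufficiently large $n$, the largest such families are exactly those formed by $k-1$ middle levels of $2^{[n]}$. We give a short proof of this theorem, including the description of the extremal families, by averaging over six parallel chains. The proof uses no asymptotic estimates and works for all $n\ge\max\{k+2,6\}$. For $k\ge 4$ this threshold is best possible.
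\end{abstract}

\section{Introduction}

We write $[n]=\{1,2,\dots,n\}$ and $2^X$ for the power set of $X$. The $i$-element subsets of $[n]$ form the $i$th \textit{level} of $2^{[n]}$. A \textit{$k$-chain} consists of $k$ sets $F_1\subsetneq F_2\subsetneq\dots\subsetneq F_k$, and a family with no $(k+1)$-chain is \textit{$k$-Sperner}. A chain in $2^X$ is \textit{maximal} if it has $|X|+1$ members.

For $1\le m\le n$ put
\[
\cG(n,m)=\left\{G\subseteq[n]:\left\lfloor\frac{n-m}{2}\right\rfloor+1\le |G|\le\left\lfloor\frac{n-m}{2}\right\rfloor+m\right\},
\]
and let $\cG'(n,m)$ be the family of complements of its members. These two families coincide if $n+m$ is odd and differ by a shift of one level if $n+m$ is even. Their common size $\Sigma(n,m)$ is the sum of the $m$ largest of the numbers $\binom{n}{i}$. The only result we shall use without proof is Erd\H os's extension of Sperner's theorem \cite{S}, with its standard equality case.

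\begin{theorem}[Erd\H os \cite{E}; see also \cite{GP}]
\label{thm:erdos}
Let $1\le m\le n$. An $m$-Sperner family $\cF\subseteq 2^{[n]}$ has at most $\Sigma(n,m)$ members, with equality only for $\cF=\cG(n,m)$ and $\cF=\cG'(n,m)$.
\end{theorem}

The \textit{trace} of $\cF$ on a set $L$ is the family $\cF|_L=\{F\cap L:F\in\cF\}$. Motivated by the lemma of Sauer, Shelah, and Vapnik and Chervonenkis \cite{Sa,Sh,VC}, Patk\'os \cite{P1} called $\cF\subseteq 2^{[n]}$ \textit{$l$-trace $k$-Sperner} if $\cF|_L$ is $k$-Sperner for every $l$-subset $L$ of $[n]$. He denoted the largest size of such a family by $f(n,k,l)$. If $l<k$ and $\cF$ lies in $k-l$ consecutive levels, then its traces on an $(n-l)$-set have at most $k$ different sizes, so $\cF$ is $(n-l)$-trace $k$-Sperner. He conjectured that one cannot do better.

\begin{conjecture}[Patk\'os \cite{P1,P2}]
If $1\le l<k$ are fixed and $n$ is sufficiently large, then $f(n,k,n-l)=\Sigma(n,k-l)$.
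\end{conjecture}

Patk\'os proved the asymptotic form of the conjecture in \cite{P2}. In \cite{P3} he proved the case $l=1$ exactly and determined the extremal families. Gerbner, Patk\'os and Vizer \cite{GPV} later studied the analogous problem for other forbidden posets. The purpose of this note is to give a short proof of the main theorem of \cite{P3}. There it is stated for $n\ge n_0(k)$ with $n_0(k)$ unspecified; we obtain it in the following form.

\begin{theorem}
\label{thm:main}
Let $k\ge 2$ and $n\ge\max\{k+2,6\}$. Every $(n-1)$-trace $k$-Sperner family $\cF\subseteq 2^{[n]}$ satisfies $|\cF|\le\Sigma(n,k-1)$. Equality holds if and only if $\cF=\cG(n,k-1)$ or $\cF=\cG'(n,k-1)$.
\end{theorem}

Thus there is one extremal family if $n+k$ is even, and there are two if $n+k$ is odd. The condition $n\ge k+2$ is necessary: for $n=k+1$ the sets of size at most $k-1$ form an $(n-1)$-trace $k$-Sperner family with $2^n-n-1=\Sigma(n,k-1)+1$ members.

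The proof in \cite{P3}, the only earlier one known to us, assigns to every $k$-chain of $\cF$ a collection of maximal chains that contain at most $k-2$ members of $\cF$. The assignment depends on the type of the $k$-chain, and a long case analysis controls the overlaps between the collections. Sets of extreme size are then treated with the asymptotic results of \cite{P1,P2}. We avoid these steps by grouping six chains together in advance. If one of the six contains $k$ members of $\cF$, the loss on the other five outweighs this gain, so there are no types and no overlaps to consider. The same count also handles the sets of extreme size.

Two ingredients come from \cite{P3}. One is the plan of proving an LYM-type inequality whose equality case leads back to \tref{erdos}. The other is the idea of exchanging an element of the bottom set of a $k$-chain for an element outside its top set, which appears as observation (b) below. Averaging over the copies of a fixed family is the method of Lubell \cite{L} and Katona \cite{K}. Its closest forms to ours are the double chains of Burcsi and Nagy \cite{BN} and the interval chains of Gr\'osz, Methuku and Tompkins \cite{GMT}. What is new here is the choice of the fixed family and \lref{six}.

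\medskip

\textbf{Notation.} We abbreviate $C\cup\{x\}$ to $C+x$, and in subscripts we write $x$ for $\{x\}$ and $xy$ for $\{x,y\}$. To \textit{omit $x$} is to pass from $\cF$ to its trace on $[n]\setminus\{x\}$.

\section{Proof of \tref{main}}

Let $k$ and $n$ be as in the theorem and let $\cF\subseteq 2^{[n]}$ be $(n-1)$-trace $k$-Sperner. Choose distinct elements $x,y,z\in[n]$ and a maximal chain $\cC$ of subsets of $[n]\setminus\{x,y,z\}$. With $T$ ranging over the six subsets of $\{x,y,z\}$ of size $1$ or $2$, define
\[
\cH=\{\emptyset,[n]\}\cup\bigcup_T\{C\cup T:C\in\cC\}
\qquad\text{and}\qquad
\cA_T=\{C\in\cC:C\cup T\in\cF\}.
\]
Then
\begin{equation}
\label{eq:count}
|\cF\cap\cH|=|\cF\cap\{\emptyset,[n]\}|+\sum_T|\cA_T|.
\end{equation}
Omitting an element of $\{x,y,z\}\setminus T$ shows that $|\cA_T|\le k$ for each $T$.

\begin{lemma}
\label{lem:six}
We have $|\cF\cap\cH|\le 6(k-1)$. The inequality is strict if $|\cA_T|=k$ for some $T$.
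\end{lemma}

\begin{proof}
If $\emptyset,[n]\notin\cF$ and every $\cA_T$ has at most $k-1$ members, the bound follows from \eqref{eq:count}. We prove strict inequality in all other situations. Taking complements preserves the $(n-1)$-trace $k$-Sperner property and turns $\cH$ into a family of the same form, with $T$ replaced by $\{x,y,z\}\setminus T$. Hence, up to complementation and renaming $x,y,z$, only the two cases below need to be considered.

In both we put $\cU=\cA_y\cup\cA_{xy}$ and $\cI=\cA_y\cap\cA_{xy}$, so that $|\cA_y|+|\cA_{xy}|=|\cU|+|\cI|$. When $x$ is omitted, the trace contains the chain
\[
\cU^+=\{C+y:C\in\cU\}.
\]

\medskip

\textsc{Case I}: $\emptyset\in\cF$.

The empty set extends $\cU^+$, so $|\cU|\le k-1$. If $\cI$ is non-empty with smallest member $D$, then $\emptyset$, $D+y$ and the sets $C+x+y$ with $C\in\cI$ form a chain in $\cF$ that is unaffected by omitting $z$. Therefore $|\cI|\le k-2$, and $|\cA_y|+|\cA_{xy}|\le 2k-3$. By symmetry the same bound holds for the pairs $\cA_z,\cA_{yz}$ and $\cA_x,\cA_{xz}$. Thus
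\[
|\cF\cap\cH|\le 2+3(2k-3)=6k-7.
\]

\textsc{Case II}: $\emptyset,[n]\notin\cF$ and $|\cA_x|=k$.

Let $C_1\subsetneq\dots\subsetneq C_k$ be the members of $\cA_x$. We make two observations.
\begin{itemize}
\item[(a)] $\cA_{xy}\subseteq\cA_x$. Indeed, when $y$ is omitted, the sets $C+x$ with $C\in\cA_x\cup\cA_{xy}$ form a chain in the trace, and $\cA_x$ already supplies $k$ of them.
\item[(b)] Every $C\in\cA_y$ satisfies $C_1\subsetneq C\subsetneq C_k$. Indeed, if $C\subseteq C_1$, then omitting $y$ gives the $(k+1)$-chain $C,C_1+x,\dots,C_k+x$. If $C\supseteq C_k$, then omitting $x$ gives the $(k+1)$-chain $C_1,\dots,C_k,C+y$.
\end{itemize}
By (a) and (b), $\cI\subseteq\{C_2,\dots,C_{k-1}\}$, so $|\cI|\le k-2$. They also show that every member of $\cU$ contains $C_1$. So when $x$ is omitted, the trace $C_1$ of $C_1+x$ extends $\cU^+$ at the bottom, and $|\cU|\le k-1$. Hence $|\cA_y|+|\cA_{xy}|\le 2k-3$, and by symmetry $|\cA_z|+|\cA_{xz}|\le 2k-3$. If $|\cA_{yz}|\le k-1$, we conclude that
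\[
|\cF\cap\cH|\le k+2(2k-3)+(k-1)=6k-7.
\]

Suppose finally that $\cA_{yz}$ has $k$ members $D_1\subsetneq\dots\subsetneq D_k$. Every $C\in\cU$ is contained in $D_k$, since otherwise omitting $z$ gives the $(k+1)$-chain $D_1+y,\dots,D_k+y$ followed by $C+y$ or $C+x+y$. So when $x$ is omitted, $\cU^+$ is either empty or is extended both by $C_1$ at the bottom and by $D_k+y+z$ at the top. Thus $|\cU|\le k-2$. The bounds $2k-3$ above improve to $2k-4$, and
\[
|\cF\cap\cH|\le k+2(2k-4)+k=6k-8.\qedhere
\]
\end{proof}

The number $h_i$ of $i$-element sets in $\cH$ does not depend on the choices made. As $\cC$ has one set of each size $0,1,\dots,n-3$, we have
\[
h_0=h_n=1,\qquad h_1=h_{n-1}=3,\qquad h_2=\dots=h_{n-2}=6.
\]
Give each set $F\subseteq[n]$ the \textit{weight} $w(F)=h_{|F|}/\binom{n}{|F|}$, and let $w(\cF)=\sum_{F\in\cF}w(F)$.

\begin{corollary}
\label{cor:lym}
We have $w(\cF)\le 6(k-1)$. The inequality is strict if $\cF$ contains a $k$-chain $F_1\subsetneq\dots\subsetneq F_k$ with $F_1\neq\emptyset$ and $|F_k|\le n-2$.
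\end{corollary}

\begin{proof}
Choose $(x,y,z,\cC)$ uniformly at random. Sets of equal size are equally likely to lie in $\cH$, so a set $F$ does so with probability $w(F)$. Hence $w(\cF)$ is the expectation of $|\cF\cap\cH|$, and \lref{six} gives the inequality.

Given a $k$-chain as in the statement, take $x\in F_1$, distinct $y,z\notin F_k$, and a chain $\cC$ through all the sets $F_i\setminus\{x\}$. For this choice $|\cA_x|=k$, so $|\cF\cap\cH|<6(k-1)$ with positive probability.
\end{proof}

\begin{proof}[Proof of \tref{main}]
The families $\cG=\cG(n,k-1)$ and $\cG'(n,k-1)$ consist of $k-1$ consecutive levels, so they are $(n-1)$-trace $k$-Sperner. It remains to show that if $|\cF|\ge|\cG|$, then $\cF$ is one of them.

Since $n\ge 6$, we have $1>3/n>6/\binom{n}{2}$. The weight of a set is therefore a strictly increasing function of the distance of its size from $n/2$, and no set outside $\cG$ is lighter than a set in $\cG$. Since $n\ge k+2$, all members of $\cG$ have size between $2$ and $n-2$, so each of its $k-1$ levels has total weight $6$. From $|\cF|\ge|\cG|$ we now get
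\[
w(\cF)\ge w(\cG)=6(k-1).
\]
This inequality is strict if $\cF$ has a member of size $0$, $1$, $n-1$ or $n$, because such a set is heavier than every member of $\cG$.

By \cref{lym}, equality must hold. Thus all members of $\cF$ have size between $2$ and $n-2$, and the second part of the corollary shows that $\cF$ contains no $k$-chain. So $\cF$ is a $(k-1)$-Sperner family with at least $\Sigma(n,k-1)$ members. By \tref{erdos}, it is $\cG(n,k-1)$ or $\cG'(n,k-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} P. Burcsi, D. T. Nagy, The method of double chains for largest families with excluded subposets, \textit{Electron. J. Graph Theory Appl.} 1 (2013), 40--49; arXiv:1204.5355.

\bibitem{E} P. Erd\H os, On a lemma of Littlewood and Offord, \textit{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{GP} D. Gerbner, B. Patk\'os, \textit{Extremal Finite Set Theory}, CRC Press, 2018.

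\bibitem{GPV} D. Gerbner, B. Patk\'os, M. Vizer, Forbidden subposet problems for traces of set families, \textit{Electron. J. Combin.} 25(3) (2018), P3.49.

\bibitem{GMT} D. Gr\'osz, A. Methuku, C. Tompkins, An improvement of the general bound on the largest family of subsets avoiding a subposet, \textit{Order} 34 (2017), 113--125; arXiv:1408.5783.

\bibitem{K} G. O. H. Katona, A simple proof of the Erd\H os--Chao Ko--Rado theorem, \textit{J. Combin. Theory Ser. B} 13 (1972), 183--184.

\bibitem{L} D. Lubell, A short proof of Sperner's lemma, \textit{J. Combin. Theory} 1 (1966), 299.

\bibitem{P1} B. Patk\'os, $l$-trace $k$-Sperner families of sets, \textit{J. Combin. Theory Ser. A} 116 (2009), 1047--1055.

\bibitem{P2} B. Patk\'os, A note on traces of set families, \textit{Mosc. J. Comb. Number Theory} 2 (2012), 47--55; arXiv:1111.4636.

\bibitem{P3} B. Patk\'os, Families that remain $k$-Sperner even after omitting an element of their ground set, \textit{Electron. J. Combin.} 20(1) (2013), P32; arXiv:1207.2923.

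\bibitem{Sa} N. Sauer, On the density of families of sets, \textit{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Sh} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \textit{Pacific J. Math.} 41 (1972), 247--261.

\bibitem{S} E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, \textit{Math. Z.} 27 (1928), 544--548.

\bibitem{VC} V. N. Vapnik, A. Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, \textit{Theory Probab. Appl.} 16 (1971), 264--280.

\end{thebibliography}

\end{document}
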